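# Splicing two permutations: a short proof of the spectral gap bound for biased particle processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miracle, Streib and Streib proved that the biased $k$-class particle process on $n$ sites has spectral gap $\Omega(n^{-2})$, provided the biases are weakly monotone and bounded away from $1/2$ and every class has at least logarithmic size. We give a one-page proof. It joins the small letters of one random permutation to the large letters of another, and uses only a count of shuffles and the triangle and Cauchy–Schwarz inequalities. It needs neither monotonicity nor large classes. We also recover, with better exponents, their consequence for the nearest-neighbour chain.

## 1. Introduction

### The model

Partition $[n]$ into intervals $I_1<\dots<I_k$, called classes. For $a\ne b$, let $p_{ab}=1-p_{ba}$ be probabilities that depend only on the classes of $a$ and $b$. Thus $p_{ab}=1/2$ within a class. We assume throughout that the parameters form a *bounded $k$-class*: for a constant $q<1$,
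$$p_{ba}/p_{ab}\le q\qquad\text{whenever $a<b$ lie in different classes.}$$
Increasing $q$ weakens this hypothesis, so we take $q\ge 1/2$. Put
$$K=\prod_{j\ge1}\frac1{1-q^j}<\infty,\qquad C=\frac{4K^2}{(1-\sqrt q)^2}.$$
The parameters are *weakly monotone* if, on the range $a<b$, either $p_{ab}$ is nondecreasing in $b$ or it is nonincreasing in $a$.

The **nearest-neighbour chain** $\mathcal M_{\rm n}$ acts on permutations $\sigma\in S_n$. It picks $r\in[n-1]$ uniformly and swaps $\sigma_r,\sigma_{r+1}$ with probability $p_{\sigma_{r+1}\sigma_r}/2$. It is reversible for $\nu(\sigma)\propto\prod_{r<s}p_{\sigma_r\sigma_s}$.

Replacing each letter by the index of its class turns $\nu$ into a law $\mu$ on words over $[k]$. The **particle process** $\mathcal M_{\rm p}$ of [MSS] acts on these words. From $x$, it picks a position and a direction uniformly, and looks in that direction for the nearest letter at least as large as the chosen one. If that letter exists and is strictly larger, let $y$ be the word with the two exchanged. The chain moves to $y$ with probability $\frac12$ if the direction is left, and $\frac12\mu(y)/\mu(x)$ if it is right. Weak monotonicity keeps the latter number at most $\frac12$; under the second form of monotonicity one uses the mirror-image chain.

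Our lower bound uses only two properties of $\mathcal M_{\rm p}$, shared by its mirror image:

> $(*)$ The chain is reversible for $\mu$, and it swaps each adjacent out-of-order pair with probability at least $1/(4n)$.

For a chain $P$ reversible for $\mu$, considered on the support of $\mu$, recall that
$$\operatorname{Gap}(P)=\inf_{f\text{ nonconstant}}\frac{\mathcal E(f)}{\operatorname{Var}_\mu f},\qquad \mathcal E(f)=\frac12\sum_{x,y}\mu(x)P(x,y)\big(f(x)-f(y)\big)^2 .$$

### Results

The main theorem of [MSS] on permutations (Theorem 8 there) says that $\operatorname{Gap}(\mathcal M_{\rm p})=\Omega(n^{-2})$ if the parameters are weakly monotone and every class has size at least $c(q)\log n$. Under the same hypotheses, they deduce that $\mathcal M_{\rm n}$ has gap $\Omega(n^{-7})$ and mixes to total variation distance $\eta$ in $O(n^9\log(1/\eta))$ steps. We prove the following.

**Theorem 1.** *For every bounded $k$-class, every chain satisfying $(*)$, in particular $\mathcal M_{\rm p}$, has spectral gap at least $1/(4Cn^2)$.*

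**Theorem 2.** *For every bounded $k$-class, $\operatorname{Gap}(\mathcal M_{\rm n})\ge 1/(4C^2n^3)$. The mixing time to distance $\eta\in(0,1)$ is at most $\lceil 32C^2n^5\ln(Cn)\rceil\,\lceil\log_4(1/\eta)\rceil$.*

### Previous proofs

Polynomial bounds were first known for constant bias [BBHM], for certain three-class models [HW], and for constant $k$ [MS]. Three approaches reach the setting above.

1. Miracle, Streib and Streib [MSS] develop a decomposition theorem and apply it inductively over the classes. Each step needs a near-independence estimate and a mixing theorem for generalized exclusion processes.

2. Gheissari, Lee and Vigoda [GLV] prove the optimal mixing time $\Theta(n^2)$ when $p_{ab}/p_{ba}\ge1+\varepsilon$ for all $a<b$, without monotonicity. They use burn-in, spatial mixing and a multiscale recursion.

3. Greaves and Zhu [GZ] resolve Fill's gap conjecture by proving that the non-lazy nearest-neighbour chain has gap at least $(1-2m\cos(\pi/n))/(n-1)$, where
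$$m^2=\max_{a<b<c}\,(p_{ab}p_{bc}p_{ca}+p_{cb}p_{ba}p_{ac}).$$
Under weak monotonicity this gives $\Omega(n^{-3})$ for $\mathcal M_{\rm n}$. Letting the within-class probabilities tend to $1$, one can also deduce $\Omega(1/n)$ for $\mathcal M_{\rm p}$.

The third is the simplest previous route I know; see also [JM]. It squares a sum of projections. It then needs the spectrum of a three-parameter $6\times6$ matrix, a bound on that spectrum from monotonicity, a lemma on the angle between two projections, and a tridiagonal eigenvalue bound.

### What is new

The contribution is the proof of Theorem 1, which is all in Section 2. It has no induction, no matrices or eigenvalue computations, and no appeal to another mixing result. The key observation is that splicing two independent samples at a threshold *value* gives a permutation with density at most $K^2$, and that consecutive splices differ only in the position of one letter.

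The framework is the classical path method [JS, DS], and Step 2 below is a form of the complementary encoding of Jerrum and Sinclair. Counting shuffles by integer partitions is classical, and [MSS] also uses such a count. The cut events of Section 3 appear in [PT, GLV].

There are two by-products.

- Section 4 upgrades Theorem 1 to the optimal order $1/n$, still without monotonicity.
- If $q=1/(1+\varepsilon)$ with $\varepsilon\le1$, then
$$\ln K=\sum_{m\ge1}\frac1{m((1+\varepsilon)^m-1)}\le\sum_{m\ge1}\frac1{m^2\varepsilon}\le\frac2\varepsilon.$$
So Theorem 2 with singleton classes gives mixing time $e^{O(1/\varepsilon)}\operatorname{poly}(n)$ for all $n$ and $\varepsilon\le 1$. The remark after Theorem 1.1 of [GLV] asks to close the gap between their upper bound $e^{\tilde O(1/\varepsilon^2)}\operatorname{poly}(n)$ and the lower bound $e^{\Omega(1/\varepsilon)}$. This closes it.

For monotone parameters, [GZ] has much better dependence on $q$. We do not recover Fill's conjecture or the $O(n^2)$ mixing time of [GLV].

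The abstract decomposition theorems of [MSS] are not needed here. For completeness, the appendix proves each of them in a few lines.

## 2. Proof of Theorem 1

Fix arbitrary numbers $q_{ab}\in[0,q]$ for $1\le a<b\le n$. For an ordering $x$ of any subset of $[n]$, define
$$w(x)=\prod_{a<b,\ b\text{ precedes }a\text{ in }x}q_{ab}.$$
Let $\mu\propto w$ be the resulting law on $S_n$; the law on words above will be a special case. Write $x^r$ for $x$ with positions $r,r+1$ swapped, and put
$$D_\mu(f)=\sum_x\mu(x)\sum_{r:\ x_r>x_{r+1}}\big(f(x)-f(x^r)\big)^2 .$$
Sorting a descent never leaves the support of $\mu$, so $f$ need only be defined there.

**Proposition 3.** *For every $f$, $\operatorname{Var}_\mu f\le Cn\,D_\mu(f)$.*

*Proof.* Write $x_{\le a}$ for the subsequence of $x$ formed by the letters of **value** at most $a$, and similarly $x_{<a}$ and $x_{>a}$. Juxtaposition denotes concatenation. For a random variable $W$, let $\|W\|=(\mathbb E W^2)^{1/2}$.

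**Step 1: shuffles.** Let $u$ be an ordering of $\{1,\dots,a\}$ and $v$ an ordering of $\{a+1,\dots,n\}$. In a shuffle of $u$ and $v$, let $m_j$ be the number of letters of $u$ preceded by exactly $j$ letters of $v$. The numbers $m_1,m_2,\dots$ determine the shuffle, which has the inversions of $uv$ and $\sum_j jm_j$ others. Hence
$$\mu\{x:\ x_{\le a}=u,\ x_{>a}=v\}\le\mu(uv)\prod_{j\ge1}\sum_{m\ge0}q^{jm}=K\mu(uv).\tag{1}$$

**Step 2: splices.** Let $X,Y$ be independent with law $\mu$, and set
$$H_a=Y_{\le a}\,X_{>a}\qquad(0\le a\le n).$$
Then $H_0=X$ and $H_n=Y$. For $u,v$ as above we have $w(uv)=w(u)w(v)$. Summing over the values $u'$ of $X_{\le a}$ and $v'$ of $Y_{>a}$, and using (1) twice,
$$\mathbb P(H_a=uv)\le K^2\sum_{u',v'}\mu(uv')\mu(u'v)=K^2\mu(uv)\sum_{u',v'}\mu(u'v')\le K^2\mu(uv).$$
Therefore, for every function $h$,
$$\|h(H_a)\|\le K\|h(X)\|.\tag{2}$$

**Step 3: slides.** Let $L_a$ slide the letter $a$ to the left for as long as its left neighbour is larger. Let $R_a$ slide it to the right for as long as its right neighbour is smaller. Then
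$$L_aH_{a-1}=Y_{<a}\ a\ X_{>a}=R_aH_a.\tag{3}$$
For example, if $X=51432$ and $Y=32514$, then $H_2=2154\mathbf 3$ and $H_3=\mathbf 32154$ both slide to $21\mathbf 354$.

Let $D_a$ be the part of the sum $D_\mu(f)$ coming from swaps that involve the letter $a$, so that $\sum_aD_a=2D_\mu(f)$. Fix $S\in\{L_a,R_a\}$ and $j\ge0$. Let $\Delta_j(x)$ be the change in $f$ at swap number $j+1$ of the slide from $x$ to $Sx$, or $0$ if there is no such swap.

If $z$ is the state just before that swap, then $\mu(x)\le q^j\mu(z)$, since each earlier swap removed an inversion. Moreover $z$ determines $x$: move $a$ back $j$ places. Thus $\|\Delta_j(X)\|^2\le q^jD_a$, and summing over $j$ gives
$$\|f(X)-f(SX)\|\le\frac{\sqrt{D_a}}{1-\sqrt q}.\tag{4}$$

By (2), (3) and (4), $\|f(H_{a-1})-f(H_a)\|\le 2K\sqrt{D_a}/(1-\sqrt q)=\sqrt{CD_a}$. Hence
$$\sqrt{2\operatorname{Var}_\mu f}=\|f(X)-f(Y)\|\le\sum_{a=1}^n\sqrt{CD_a}\le\sqrt{2Cn\,D_\mu(f)}.\qquad\blacksquare$$

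*Proof of Theorem 1.* In a word over $[k]$, replace the copies of $i$, from left to right, by the elements of $I_i$ in increasing order. This identifies words with *standard* permutations, those in which each class appears in increasing order. It preserves descents and commutes with sorting a descent.

The law on words becomes the measure $\mu$ of Proposition 3, with $q_{ab}=0$ within a class and $q_{ab}=p_{ba}/p_{ab}$ otherwise. By $(*)$ and Proposition 3,
$$\mathcal E(f)\ge\frac{D_\mu(f)}{4n}\ge\frac{\operatorname{Var}_\mu f}{4Cn^2}.\qquad\blacksquare$$

## 3. The nearest-neighbour chain

To prove Theorem 2 we must also mix the labels inside each class. We use three standard facts.

- **Unbiased shuffle** [W], also used in [MSS]. For the uniform law on $S_m$ with $m\ge2$,
$$\operatorname{Var}h\le\frac{D_{\rm unif}(h)}{2(1-\cos(\pi/m))}\le\frac{m^2}{4}D_{\rm unif}(h).$$
- **Efron–Stein** [BLM, Theorem 3.1]. For a function $g$ of independent variables, $\operatorname{Var}g\le\sum_i\mathbb E\operatorname{Var}_i g$, where $\operatorname{Var}_i$ is the variance in the $i$th variable alone.
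- **Mixing** [LP, §§4.4, 12.2]. After $t$ steps, a lazy irreducible reversible chain is within $e^{-t\operatorname{Gap}}/\nu_{\min}$ of its stationary law $\nu$ in total variation. For any chain, $\bar d(t)=\max_{x,y}\|P^t(x,\cdot)-P^t(y,\cdot)\|_{TV}$ is submultiplicative and bounds the distance to stationarity.

*Proof of Theorem 2.* **The gap.** Every permutation is uniquely $\rho x$, where $x$ is standard and $\rho=(\rho_1,\dots,\rho_k)\in\prod_i\operatorname{Sym}(I_i)$ relabels the letters. Relabelling preserves $\nu$. So under $\nu$ the variables $x,\rho_1,\dots,\rho_k$ are independent, $x$ has law $\mu$, and each $\rho_i$ is uniform. Put
$$g(\rho)=\mathbb E_xf(\rho x),\qquad V=\mathbb E\big(f(\rho x)-g(\rho)\big)^2,$$
so that $\operatorname{Var}_\nu f=V+\operatorname{Var}g$. Every descent of $x$ is a descent of $\rho x$. Applying Proposition 3 for each $\rho$ therefore gives $V\le Cn\,D_\nu(f)$.

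Let $B_i$ be the event that $x$ has the letters of $I_i$ in the positions $I_i$. Summing (1) over $u,v$ shows that, with probability at least $1/K$, the first $a$ positions hold the letters $1,\dots,a$. Given this, their order again has law proportional to $w$. Applying this with $a=\max I_i$ and then with $a=\min I_i-1$ gives $\mu(B_i)\ge K^{-2}$.

For each fixed $x$,
$$\mathbb E_\rho\operatorname{Var}_ig\le2\,\mathbb E_\rho\big(f(\rho x)-g(\rho)\big)^2+2\,\mathbb E_\rho\operatorname{Var}_if(\rho x).$$
If $x\in B_i$, adjacent swaps of $\rho_i$ are adjacent swaps of $\rho x$, so the unbiased bound applies to the last term. Multiply by $\mu(x)$ and sum over $x\in B_i$ to get
$$K^{-2}\,\mathbb E\operatorname{Var}_ig\le2V+\tfrac12n^2D^{(i)},$$
where $D^{(i)}$ is the part of $D_\nu(f)$ coming from swaps of two letters of $I_i$. By Efron–Stein, together with $k\le n$ and $1\le K^2\le C/4$,
$$\operatorname{Var}_\nu f\le(1+2kK^2)V+\tfrac12K^2n^2D_\nu(f)\le C^2n^2D_\nu(f).$$
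The chain $\mathcal M_{\rm n}$ sorts each descent with probability at least $1/(4n)$, so its gap is at least $1/(4C^2n^3)$.

**The mixing time.** The hypotheses give no lower bound on $\nu_{\min}$, so we perturb the chain. Let $\delta=(Cn)^{-8}$. Replace every $p_{ba}<\delta$ by $\delta$, and the corresponding $p_{ab}$ by $1-\delta$. Since $\delta/(1-\delta)\le\frac12\le q$, the result is again a bounded $k$-class.

Its stationary probabilities are at least $\delta^{\binom n2}/n!\ge16\,\delta^{n^2}$. By the gap bound, the perturbed chain is within $1/16$ of its stationary law after $T=\lceil32C^2n^5\ln(Cn)\rceil$ steps.

Corresponding rows of the two transition matrices differ by at most $\delta$ in total variation. So from a common start, the laws of the two chains at time $T$ differ by at most $T\delta\le1/16$. The original chain thus has $\bar d(T)\le4\cdot\frac1{16}=\frac14$, and submultiplicativity finishes the proof. $\blacksquare$

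## 4. A supplement: the optimal order

This section is not needed for Theorems 1 and 2. Proposition 3 improves itself through Knabe's finite-size argument [Kn], in a weighted form following Lemm and Mozgunov [LM]. We apply it to the projections used in [GZ, JM].

**Proposition 4.** *In the setting of Proposition 3, $\operatorname{Var}_\mu f\le C'D_\mu(f)$, where $C'$ depends only on $q$. Hence every chain satisfying $(*)$ has gap $\Omega(1/n)$.*

*Proof.* For $1\le r<n$, define an orthogonal projection on $L^2(\mu)$ by
$$Q_rf=f-\mathbb E[f\mid\text{the entries outside positions }r,r+1].$$
Set $Q_r=0$ for other integers $r$, and $Q=\sum_rQ_r$. If $|r-r'|\ge2$, then $Q_r$ and $Q_{r'}$ commute, so $Q_rQ_{r'}\succeq0$. Also
$$\langle f,Q_rf\rangle=\sum_{x:\ x_r>x_{r+1},\ \mu(x)>0}\frac{\mu(x)\mu(x^r)}{\mu(x)+\mu(x^r)}\big(f(x)-f(x^r)\big)^2,$$
which lies between $\frac12$ and $1$ times the contribution of position $r$ to $D_\mu(f)$.

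Given the entries outside an interval of positions, the order inside has law proportional to $w$. So by Proposition 3, a sum of $m-1$ consecutive $Q_r$ has no eigenvalue in $(0,1/(2Cm))$.

Let $t=\lceil24C\rceil$. Put $\phi_j=t+t^2-|j|$ for $|j|\le t^2$ and $\phi_j=0$ otherwise. For $s\in\mathbb Z$, let $A_s=\sum_r\phi_{r-s}Q_r$. This operator involves at most $2t^2+2\le4t^2$ positions, and its nonzero weights are at least $t$. So its nonzero eigenvalues are at least $1/(8Ct)$. Since $\sum_j\phi_j\ge t^4$,
$$\sum_sA_s^2\succeq\frac1{8Ct}\sum_sA_s\succeq3t^2Q.$$

Let $b_d=\sum_j\phi_j\phi_{j+d}$. It is nonincreasing in $d\ge0$, because $\phi$ is a sum of indicators of intervals centred at $0$. Moreover $b_0-b_1=\frac12\sum_j(\phi_{j+1}-\phi_j)^2=2t^2$. Hence
$$\sum_sA_s^2=\sum_{r,r'}b_{|r-r'|}Q_rQ_{r'}\preceq b_1Q^2+2t^2Q.$$
Thus $b_1Q^2\succeq t^2Q$. By Proposition 3, the kernel of $Q$ consists of the constants, so $C'=b_1/t^2$ works. $\blacksquare$

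This order is optimal for $\mathcal M_{\rm p}$ when $k\ge2$ and all $p_{ab}$ are positive. Let $U$ be the set of words that begin with all their copies of $1$. From any word, at most one choice of position and direction crosses between $U$ and its complement. So
$$\mathcal E(1_U)\le\frac{\min\{\mu(U),\mu(U^c)\}}{4n}\le\frac{\operatorname{Var}_\mu 1_U}{2n},$$
and $\operatorname{Gap}(\mathcal M_{\rm p})=\Theta(1/n)$. The mirror-image chain is symmetric.

## Appendix. The decomposition theorems of [MSS]

These follow from standard Hilbert-space inequalities; no novelty of method is claimed here.

Let $P$ be a finite ergodic chain, reversible for $\nu$, with its state space partitioned into blocks. Write $\mathcal E=\hat{\mathcal E}+\tilde{\mathcal E}$, separating moves within blocks from moves between blocks. The *complementary blocks* are the connected components under moves of the second kind.

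Let $\hat\gamma$ be the least gap of the first kind of moves on a block, and $\tilde\gamma$ the least gap of the second kind on a complementary block, with gap $1$ for singletons. Let $\bar\gamma$ be the gap of the projection chain on the set of blocks. Let $\hat\Pi$ and $\tilde\Pi$ be the conditional expectations given the block and the complementary block.

Take $f\in L^2(\nu)$ with mean $0$, norm $1$ and $\mathcal E(f)=\operatorname{Gap}(P)$. Put $u=\hat\Pi f$ and $v=f-u$. In the notation of [MSS], $x=f\sqrt\nu$, $1-\hat\delta_2=\tilde{\mathcal E}(v)/\|v\|^2$ and $\|x_{11}\|=\|\tilde\Pi u\|$.

**Their Theorem 2.** *$\operatorname{Gap}(P)\ge\hat\gamma\|v\|^2+\tilde\gamma\|f-\tilde\Pi f\|^2$.*

*Proof.* Summing the Poincaré inequalities of the blocks gives $\hat{\mathcal E}(f)\ge\hat\gamma\|v\|^2$. Likewise $\tilde{\mathcal E}(f)\ge\tilde\gamma\|f-\tilde\Pi f\|^2$. $\blacksquare$

**Their Theorem 3 (complementary decomposition).** *If $\|\tilde\Pi u\|\le\epsilon\le1$, then $\operatorname{Gap}(P)\ge(1-\epsilon)^2\min\{\hat\gamma,\tilde\gamma\}$.*

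*Proof.* The sum $f-\tilde\Pi u=(f-\tilde\Pi f)+\tilde\Pi v$ is orthogonal. So
$$(1-\epsilon)^2\le\|f-\tilde\Pi u\|^2\le\|f-\tilde\Pi f\|^2+\|v\|^2.$$
Now apply the previous bound. $\blacksquare$

**Their Theorem 1.** *If $\rho\ge0$ and $\tilde{\mathcal E}(v)\le\bar\gamma\rho^2\|v\|^2$, then*
$$\operatorname{Gap}(P)\ge\min_{s^2+t^2=1}\big[\hat\gamma t^2+\bar\gamma(s-\rho t)^2\big].$$

*Proof.* Put $s=\|u\|$ and $t=\|v\|$, so that $s^2+t^2=1$ and $\hat{\mathcal E}(f)\ge\hat\gamma t^2$. Since $\tilde{\mathcal E}(u)$ is the Dirichlet form of the projection chain at $u$, it is at least $\bar\gamma s^2$. The triangle inequality for the seminorm $\tilde{\mathcal E}^{1/2}$ gives $\tilde{\mathcal E}(f)^{1/2}\ge\sqrt{\bar\gamma}\,(s-\rho t)$. This settles the case $s\ge\rho t$. Otherwise $\hat{\mathcal E}(f)\ge\hat\gamma t^2\ge\hat\gamma/(1+\rho^2)$, which is the value of the bracket at a point of the circle with $s=\rho t$. $\blacksquare$
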